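# HILBERT MODULAR FORMS MOD P: A SHORT PROOF OF THE STRUCTURE THEOREM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main characteristic $p$ results of Andreatta and Goren: the kernel and image of the $q$-expansion map, the existence of filtration, its behavior under $V$, $\Theta$ and $U$, and the box of weights for ordinary eigenforms. The proof rests on one formula for the differential of a partial Hasse invariant. It needs no monodromy theorem, no displays and no compactified Igusa cover. All primes $p$ are allowed. For ramified $p$, three assertions about the operators in the 2003 text are false; we prove corrected versions and give counterexamples.

*Mathematics Subject Classification:* 11F33, 11F41, 14G35.

## 1 Introduction

The purpose of this note is to simplify the theory of Hilbert modular forms in characteristic $p$ built by F. Andreatta and E. Z. Goren [AnGo]. There are three tasks:

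(i) to find all relations among $q$-expansions and deduce that filtration exists. We do this with a valuation centered at one supersingular point;

(ii) to construct the theta operators and control their poles. We multiply a form by Hasse invariants until its weight is divisible by $p$, and then differentiate it;

(iii) to construct $U$ and bound the weight of an ordinary eigenform. We apply the Cartier operator of the Hilbert modular variety itself.

In [AnGo], which extends Goren's work [Go] in the unramified case, the relations are found using the irreducibility of the Igusa cover [DeRi, Thm. 4.5], and filtration is obtained from the theory of displays. The theta operators require local charts on a compactified Igusa cover, and $U$ is assembled from $V$ and the theta operators. Diamond and Sasaki [DiSa] and Diamond [Di] simplified the construction of the theta operators; see also [DDW]. They still differentiate on an Igusa cover, and Diamond deduces a local formula from that construction. For ramified $p$, the papers [Di] and [DDW] treat a finer set of weights than [AnGo] or this note.

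We use only the foundations in level prime to $p$, listed in 3.1. The Igusa cover appears once, because the description of the image refers to it.

The ideas have classical sources. Our argument for (i) is a version, without covers, of Igusa's total ramification argument [Ig]; compare [SwD]. Differentiating the Hasse invariant with the Gauss–Manin connection is standard for elliptic curves; compare [Ka2]. The resulting transversality is known ([AnGo, §8], [ReXi]). The link between $U$ and the Cartier operator goes back to Serre [Se] and Gross [Gr]. Cais [Ca] uses it on Igusa curves to obtain the elliptic analogue of (8.1) below. Related trace maps occur in [BoPi] and [Gs].

We now state the results. Let $L$ be a totally real field of degree $g>1$ and let $N\ge4$ be prime to $p$. Let $k$ be a perfect field of characteristic $p$ containing the residue fields of $O_L$ above $p$. Put $\Sigma=\mathrm{Hom}(O_L,k)$. For $\tau\in\Sigma$, let $e_\tau$ be the ramification index of $\ker\tau$. Put $\tau^+=\tau^p$, and let $\tau\mapsto\tau^-$ be the inverse permutation.

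Weights are vectors $a=\sum a_\tau\chi_\tau\in\mathbf Z^\Sigma$. Set
$$a^{(p)}=\sum_\tau pa_\tau\chi_{\tau^-},\qquad \psi_\tau=p\chi_{\tau^-}-\chi_\tau .$$
Write $a\le b$ if $b-a$ is a non-negative integral combination of the $\psi_\tau$. Let $\mathbf M_a$ be the space of holomorphic forms over $k$ of weight $a$, level $\mu_N$ and a fixed polarization module. Let $h_\tau\in\mathbf M_{\psi_\tau}$ be the partial Hasse invariants, and put $h^b=\prod h_\tau^{b_\tau}$.

Expansions $f(q)=\sum_{\nu\in M}c_\nu q^\nu$ are taken at a fixed unramified $\mathbf F_p$-rational cusp. The zero form is understood to satisfy every upper bound on filtration.

**Main Theorem.**

1. *The kernel of the $q$-expansion map on $\bigoplus_a\mathbf M_a$ is the ideal $\mathcal I=(h_\tau-1:\tau\in\Sigma)$. Its image is the ring of regular functions on the Kummer part $Y$ of the level $\mu_p$ cover of the ordinary locus.*

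2. *Let $f\neq0$ be a form regular on the ordinary locus. There is a unique holomorphic form $f_0$ such that the holomorphic forms with expansion $f(q)$ are exactly the $h^bf_0$ with all $b_\tau\ge0$. Its weight is the filtration $\Phi(f)$.*

3. *There is a linear map $V:\mathbf M_a\to\mathbf M_{a^{(p)}}$ with $Vf(q)=\sum c_\nu q^{p\nu}$. For $f\ne0$ we have $\Phi(Vf)=\Phi(f)^{(p)}$.*

4. *Let $0\le j<e_\tau$. On holomorphic forms whose expansion is supported on $(\ker\tau)^jM$, there is a derivation $\Theta_\tau^{[j]}$ which preserves holomorphy, adds $2\chi_\tau+\psi_\tau$ to the weight, and multiplies $c_\nu$ by $\tau_j(\nu)$ (see 2.1 and 3.1). For $f\neq0$,*
$$\Phi(\Theta_\tau^{[j]}f)\le\Phi(f)+2\chi_\tau+\psi_\tau .$$
*The term $\psi_\tau$ can be dropped if and only if $p\mid\Phi(f)_\tau$ or $j<e_\tau-1$.*

5. *On forms regular on the ordinary locus, there is a weight-preserving linear map $U$ with $Uf(q)=\sum c_{p\nu}q^\nu$. It preserves $\mathbf M_a$ if all $a_\tau\ge2e_\tau$. If $r_\tau\in[0,p-1]$ is the residue of $\Phi(f)_\tau-2e_\tau$ modulo $p$, then*
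$$\Phi(Uf)^{(p)}\le\Phi(f)+\sum_\tau(2e_\tau+r_\tau)\psi_\tau .$$

6. *If $f\ne0$ and $Uf=\lambda f$ with $\lambda\in k^*$, then $\Phi(f)_\tau\le2e_\tau+p-1$ for all $\tau$. Moreover, $f(q)$ is the expansion of a holomorphic ordinary eigenform with weight in $\prod_\tau[2e_\tau,\,2e_\tau+p-1]$.*

Parts (1)–(3) are as in [AnGo] for every $p$. For unramified $p$, parts (4)–(6) contain the corresponding statements there, and the box $[2,p+1]^g$ is slightly smaller.

For ramified $p$, the 2003 text omits the alternative $j<e_\tau-1$ in (4), requires only $a_\tau\ge2$ in (5), and has the bound $p+1$ in (6). Section 9 shows that each of these fails. All references to [AnGo] are to that arXiv text.

We do not treat the $p$-adic part of [AnGo]. We also neither use nor reprove its supplementary assertion that weights lie in the rational cone spanned by the $\psi_\tau$; for this see [DiKa].

**Contents.**

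1. Introduction.
2. Notations.
3. Hilbert modular forms.
4. The partial Hasse invariants.
5. The $q$-expansion map and filtrations.
6. The operator $V$.
7. The operators $\Theta_\tau^{[j]}$.
8. The operator $U$ and ordinary eigenforms.
9. Numerical examples.

## 2 Notations

**2.1 Components.** Choose a uniformizer $\pi$ at each prime $\mathfrak P\mid p$. Then
$$k\otimes O_L=\prod_{\tau\in\Sigma} k[\pi]/(\pi^{e_\tau}).$$
For a $k$-algebra $R$ and $u\in R\otimes O_L$, write the $\tau$-component of $u$ as $\sum_{j<e_\tau}\tau_j(u)\pi^j$. Thus $\tau_0$ is the $R$-linear extension of $\tau$, and we denote it by $\tau$.

Let $s_\tau$ have $\tau$-component $\pi^{e_\tau-1}$ and all other components zero. The elements of $R\otimes O_L$ on which $O_L$ acts through $\tau$ form the line $Rs_\tau$.

**2.2 Weights.** The weight $a$ stands for the character $a(u)=\prod\tau(u)^{a_\tau}$. The norm is the weight $e=\sum e_\tau\chi_\tau$.

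Let $\Lambda$ be the lattice spanned by the $\psi_\tau$. It is the image of $a\mapsto a^{(p)}-a$. Computing the determinant on each Frobenius orbit shows that its index is $\prod_{\mathfrak P}(p^{f_{\mathfrak P}}-1)$, where $f_{\mathfrak P}$ is the residue degree. This is also the order of
$$G=\prod_{\mathfrak P\mid p}(O_L/\mathfrak P)^*.$$
The natural map $\mathbf Z^\Sigma\to\mathrm{Hom}(G,k^*)$ is onto and kills $\Lambda$. Hence $\mathbf Z^\Sigma/\Lambda\cong\mathrm{Hom}(G,k^*)$.

## 3 Hilbert modular forms

Consider the moduli scheme over $\mathbf F_p$ of abelian varieties with real multiplication by $O_L$, the given polarization module, and $\mu_N$-level structure. Let $X_0$ be its Rapoport locus, where the sheaf $\omega$ of invariant differentials is invertible over $\mathcal O\otimes O_L$. Put $X=X_0\otimes k$.

Let $F:X\to X$ be the base change to $k$ of the Frobenius of $X_0$. Let $H$ be the first de Rham cohomology of the universal abelian scheme, with its Gauss–Manin connection $\nabla$.

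**3.1 Standard facts.** We use the following. All the structures named are defined over $\mathbf F_p$.

**(A)** ([Ra], [DePa].) The scheme $X$ is smooth and irreducible of dimension $g$. Locally, $H$ has an $\mathcal O_X\otimes O_L$-basis $\xi,\eta$ in which $\xi$ generates $\omega$.

**(B)** (Kodaira–Spencer; [Ka3, §1.0].) For a vector field $D$ write
$$\nabla_D\xi=\alpha(D)\xi+\kappa(D)\eta .$$
Then $\kappa:T_X\to\mathcal O_X\otimes O_L$ is an isomorphism. This makes $O_L$ act on $T_X$, and by transposition on $\Omega^1_X$. After fixing generators modulo $p$ of the different and the polarization module, one obtains an $\mathcal O_X\otimes O_L$-linear isomorphism $\Omega^1_X\cong\omega^{\otimes2}$. The tensor square is over $\mathcal O_X\otimes O_L$.

**(C)** (Verschiebung; [Od].) The $O_L$-linear map $\mathrm{Ver}^*:H\to F^*H$ has image $F^*\omega$. By functoriality it is horizontal for the pull-back connection on $F^*H$. Since $dF=0$, that connection kills pulled-back sections.

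**(D)** (Tate objects; [Ra, §§4–6], [Ka3, §§1.1–1.2].) For a suitable $\mathbf Z$-basis $\nu_1,\dots,\nu_g$ of the fractional ideal $M$, put
$$Q=\mathrm{Frac}\,k[[q^{\nu_1},\dots,q^{\nu_g}]].$$
The Tate object at the cusp gives a dominant map $\mathrm{Spec}\,Q\to X$, so $k(X)\subset Q$. It is compatible with $F$, which acts $k$-linearly on $Q$ by $q^\nu\mapsto q^{p\nu}$. Over $Q$ there is a canonical generator $\xi_{\rm can}$ of $\omega$. It comes from a $\mu_p$-level structure and satisfies $\mathrm{Ver}^*\xi_{\rm can}=F^*\xi_{\rm can}$. Under (B),
$$d\log q^\nu=\bar\nu\,\xi_{\rm can}^{\otimes 2},$$
where $\nu\mapsto\bar\nu$ is an $O_L$-linear isomorphism $M/pM\to O_L/p$. We write $\tau_j(\nu)$ for $\tau_j(\bar\nu)$.

**3.2 Definition.** A *frame* is a local generator of $\omega$ defined over $\mathbf F_p$. Let $\mathcal L_a$ be the line bundle obtained from $\omega$ by the character $a$. A *form* of weight $a$ is a rational section of $\mathcal L_a$, and $\mathbf M_a=H^0(X,\mathcal L_a)$.

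In a frame $\xi$, a form becomes a function. Replacing $\xi$ by $u\xi$ multiplies this function by $a(u)^{-1}$. The expansion $f(q)\in Q$ is the value of $f$ in the frame $\xi_{\rm can}$. By (D), a form is determined by its weight and its expansion.

## 4 The partial Hasse invariants

For $u\in\mathcal O_{X_0}\otimes O_L$ we have
$$F^*\tau(u)=\tau^-(u)^p. \tag{4.1}$$
Applied to transition functions, this identifies $F^*\mathcal L_a$ with $\mathcal L_{a^{(p)}}$.

**4.1 Definition.** In a frame, write $\mathrm{Ver}^*\xi=u\,F^*\xi$ and put $h_\tau=\tau(u)$.

By formula (4.1), $h_\tau$ is a holomorphic form of weight $\psi_\tau$. By (D), $h_\tau(q)=1$. So $h^b$ has weight $b^{(p)}-b$ and expansion $1$. Let $W_\tau$ be the zero scheme of $h_\tau$. The ordinary locus $X^{\rm ord}$ is the complement of $\bigcup W_\tau$.

**4.2 Lemma.** *Choose $\xi,\eta$ as in (A), and use $\xi^{\otimes2}$ to identify $\Omega^1_X$ with $\mathcal O_X\otimes O_L$. Then*
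$$dh_\tau=h_\tau\alpha_\tau+\beta_\tau s_\tau,$$
*where $\alpha_\tau$ is a regular one-form and $\beta_\tau$ is a regular function with no zero on $W_\tau$.*

*Proof:* Write $\mathrm{Ver}^*\xi=uF^*\xi$ and $\mathrm{Ver}^*\eta=u'F^*\xi$. By (C), $u$ and $u'$ generate the unit ideal, so $\tau(u')$ has no zero on $W_\tau$.

Apply $\mathrm{Ver}^*$ to the equation in (B). Horizontality gives $D(u)=\alpha(D)u+\kappa(D)u'$. Applying $\tau$, we get
$$dh_\tau=h_\tau\,(\tau\circ\alpha)+\tau(u')\,(\tau\circ\kappa).$$
The one-form $\tau\circ\kappa$ vanishes nowhere, since $\kappa$ is an isomorphism. Also, $O_L$ acts on it through $\tau$. By 2.1 it is a unit times $s_\tau$. ∎

**4.3 Corollary.** *The $W_\tau$ are smooth divisors, and no two have a common component. There is a closed point $x\in\bigcap_\tau W_\tau$, and the $h_\tau$ are part of a regular system of parameters at $x$.*

*Proof:* The $s_\tau$ are linearly independent. By the lemma, those $h_\tau$ that vanish at a given point have independent differentials there. It remains to find $x$.

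Let $E$ be a supersingular elliptic curve over $\bar k$. The abelian variety $E\otimes O_L$ satisfies the Rapoport condition, and $\mathrm{Ver}^*$ is zero on its invariant differentials. Divide it by an $O_L$-submodule isomorphic to $O_L/\mathfrak c$, with $\mathfrak c$ prime to $2p$. This preserves both properties and multiplies the polarization module by $\mathfrak c$. Every strict ideal class contains such a $\mathfrak c$, so we can reach the prescribed polarization module. Any $\mu_N$-level structure on the quotient gives the required point. ∎

## 5 The $q$-expansion map and filtrations

Choose a frame near $x$, and regular parameters $t_1,\dots,t_g$ at $x$ that include the $h_\tau$. Send a non-zero power series in the $t_i$ to its lexicographically least exponent. This defines a valuation
$$v:k(X)^*\to\mathbf Z^g,$$
for which the $v(h_\tau)$ are distinct standard basis vectors.

A valuation extends to any overfield, with values in a larger ordered group [Bo, Ch. VI, §3]. Fix an extension $w$ of $v$ to $Q$.

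**5.1 Lemma.** *If $f\ne0$ is a form of weight $a$ and $w(f(q))=0$, then $a\in\Lambda$.*

*Proof:* Write $ma=\sum b_\tau\psi_\tau$ with integers $m>0$ and $b_\tau$. Then $f^m/h^b$ has weight zero, so it is a rational function on $X$. Its image in $Q$ is $f(q)^m$. Computing in the frame at $x$,
$$0=v(f^m/h^b)=m\,v(f)-\sum_\tau b_\tau v(h_\tau).$$
Hence $m$ divides every $b_\tau$. ∎

**5.2 Proof of (1): the kernel.** The ideal $\mathcal I$ lies in the kernel because $h_\tau(q)=1$.

Conversely, let $f_1,\dots,f_n$ be non-zero holomorphic forms with $\sum f_i(q)=0$. We show that $\sum f_i\in\mathcal I$ by induction on $n$, the case $n=0$ being trivial. Non-zero elements with distinct valuations cannot sum to zero. So, after renumbering, $w(f_1(q))=w(f_2(q))$.

By 5.1 the weight of $f_1/f_2$ lies in $\Lambda$. Hence $h^bf_1$ and $h^cf_2$ have the same weight for some non-negative vectors $b,c$. Modulo $\mathcal I$, we may replace $f_1+f_2$ by the single form $h^bf_1+h^cf_2$. This shortens the relation. ∎

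**5.3 Proof of (1): the image.** The $\mu_p$-level structures form an $(O_L/p)^*$-torsor over $X^{\rm ord}$. By definition, $Y$ is its quotient by the Sylow $p$-subgroup, so $Y$ is a $G$-torsor.

The universal level structure provides a frame. Evaluation in this frame gives a homomorphism $\rho:\bigoplus\mathbf M_a\to\mathcal O(Y)$, because all weights are trivial on the Sylow subgroup. Verschiebung is the identity on $\mu_p$, so $\rho(h_\tau)=1$. Evaluating $\rho(f)$ on the Tate object gives $f(q)$. By 5.2, therefore, $\ker\rho=\mathcal I$.

By descent, evaluation identifies $H^0(X^{\rm ord},\mathcal L_a)$ with the eigenspace of $\mathcal O(Y)$ for the character $a$ of $G$. These eigenspaces span $\mathcal O(Y)$, by 2.2 and because $p\nmid\#G$. Any section over $X^{\rm ord}$ becomes holomorphic after multiplication by some $h^b$. So $\rho$ is onto. ∎

In particular $\mathcal O(Y)$ is a domain, so the connectedness of $Y$ is a consequence of the proof.

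**5.4 Proof of (2).** Let $\mathrm{ord}_\tau f$ be the least order of $f$ along a component of $W_\tau$. It is finite, since $W_\tau\neq\emptyset$. Put
$$f_0=f\big/\prod_\tau h_\tau^{\mathrm{ord}_\tau f}.$$
By 4.3, $\mathrm{ord}_\tau f_0=0$ for all $\tau$. So $f_0$ has no poles and is holomorphic.

Suppose $f'(q)=f(q)$. Then $f'/f_0$ has expansion $1$, so by 5.1 it has the weight of some $h^b$. It therefore equals $h^b$. Since $b_\tau=\mathrm{ord}_\tau f'$, the form $f'$ is holomorphic exactly when all $b_\tau\ge0$. Uniqueness of $f_0$ follows. ∎

We call $f$ *minimal* if $f=f_0$, that is, if $f$ is holomorphic and divisible by no $h_\tau$. The operators below act on expansions by rules independent of the weight. So in all statements about filtration we may assume that $f$ is minimal.

## 6 The operator $V$

**6.1 Proof of (3).** Put $Vf=F^*f$. Its weight and expansion are given by formula (4.1) and (D). Formula (4.1) also gives
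$$Vh_{\tau^+}=h_\tau^p. \tag{6.1}$$
So the homeomorphism $F$ carries $W_\tau$ onto $W_{\tau^+}$.

If $h_\tau$ divides $Vf$, then $f$ vanishes at every point of the reduced divisor $W_{\tau^+}$, so $h_{\tau^+}$ divides $f$. Thus $V$ sends minimal forms to minimal forms. ∎

## 7 The operators $\Theta_\tau^{[j]}$

**7.1 The definition.** Let $f\in\mathbf M_a$. The form $h^af$ has weight $a^{(p)}\in p\mathbf Z^\Sigma$. A change of frame multiplies it by a $p$-th power, and $d$ commutes with multiplication by $p$-th powers. Therefore
$$\delta f:=h^{-a}\,d(h^af)=df+f\sum_\tau a_\tau\frac{dh_\tau}{h_\tau} \tag{7.1}$$
is a well-defined rational section of $\mathcal L_a\otimes\Omega^1_X$.

In a frame we view $\delta f$ as an element of $k(X)\otimes O_L$. Replacing $\xi$ by $u\xi$ multiplies it by $a(u)^{-1}u^{-2}$. In the frame $\xi_{\rm can}$ every $h_\tau$ equals $1$, so (D) gives
$$\delta f(q)=\sum\bar\nu\,c_\nu q^\nu .$$

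Suppose $f(q)$ is supported on $(\ker\tau)^jM$. Then $\tau_i(\delta f)=0$ for $i<j$, since this can be checked over $Q$. It follows that $\tau_j(\delta f)$ transforms as a form of weight $a+2\chi_\tau$. Define
$$\Theta_\tau^{[j]}f=h_\tau\,\tau_j(\delta f).$$

**7.2 Proof of (4).** The weight, the expansion and the Leibniz rule are immediate from 7.1. Substituting Lemma 4.2 into formula (7.1) gives
$$\delta f=(\text{regular})+\sum_\tau\frac{a_\tau\beta_\tau f}{h_\tau}\,s_\tau .$$
Hence $\Theta_\tau^{[j]}f$ is holomorphic, and modulo $h_\tau$,
$$\Theta_\tau^{[j]}f\equiv\begin{cases}a_\tau\beta_\tau f&\text{if }j=e_\tau-1,\\ 0&\text{if }j<e_\tau-1.\end{cases}$$

Take $f$ minimal. Holomorphy gives the stated inequality. By (2), the term $\psi_\tau$ can be dropped exactly when $h_\tau$ divides $\Theta_\tau^{[j]}f$. Since $\beta_\tau f$ does not vanish identically on $W_\tau$, this happens exactly when $p\mid a_\tau$ or $j<e_\tau-1$. ∎

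## 8 The operator $U$ and ordinary eigenforms

**8.1 The Cartier operator.** We recall from [Ka1, Thm. 7.2] the $\mathcal O$-linear map $C:F_*\Omega^g\to\Omega^g$ on the smooth $\mathbf F_p$-scheme $X_0$. It kills exact forms and fixes $d\log y_1\wedge\dots\wedge d\log y_g$ for all units $y_i$. Extend it $k$-linearly to $X$.

The same rules define $C$ over $Q$, compatibly with $k(X)\subset Q$. Put $\theta=\bigwedge_i d\log q^{\nu_i}$. The form $q^\nu\theta$ is exact when $\nu\notin pM$. Grouping exponents by their classes in $M/pM$, we obtain
$$C\Big(\sum c_\nu q^\nu\,\theta\Big)=\sum c_{p\nu}q^\nu\,\theta .$$

Taking determinants over $\mathcal O_X$ in (B) gives $\Omega^g_X\cong\mathcal L_{2e}$. By (D), $\theta$ is then a non-zero constant in the frame $\xi_{\rm can}$. Twisting $C$ by $\mathcal L_b$ gives a map
$$C:\{\text{forms of weight }b^{(p)}+2e\}\longrightarrow\{\text{forms of weight }b+2e\}.$$
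It preserves holomorphy, satisfies $C(Vf'\cdot f)=f'\,C(f)$, and acts on expansions by $c_\nu\mapsto c_{p\nu}$.

**8.2 Proof of (5).** For $f$ of weight $a$, the form $h^{a-2e}f$ has weight $(a-2e)^{(p)}+2e$. Define
$$Uf=C(h^{a-2e}f).$$
It has weight $a$ and the required expansion. It is regular on $X^{\rm ord}$ if $f$ is.

Write $a_\tau-2e_\tau=pn_\tau+r_\tau$ with $0\le r_\tau<p$. By (6.1),
$$Uf=\Big(\prod_\tau h_{\tau^+}^{\,n_\tau}\Big)\,C(h^rf). \tag{8.1}$$
If $f$ is holomorphic, so is $C(h^rf)$. If moreover all $a_\tau\ge2e_\tau$, then all $n_\tau\ge0$, and $Uf$ is holomorphic.

Now take $f$ minimal. The holomorphic form $C(h^rf)$ has the same expansion as $Uf$, so $\Phi(Uf)\le a-\sum n_\tau\psi_{\tau^+}$. Since $\psi_{\tau^+}^{(p)}=p\psi_\tau$, the operation $(p)$ preserves the order. Therefore
$$\Phi(Uf)^{(p)}\le a^{(p)}-\sum pn_\tau\psi_\tau=a+\sum(a_\tau-pn_\tau)\psi_\tau=a+\sum(2e_\tau+r_\tau)\psi_\tau .\qquad∎$$

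**8.3 Proof of (6).** The operator $U$ commutes with multiplication by each $h_\tau$, as one sees from weights and expansions. So we may take $f$ minimal, of weight $a$. Formula (8.1) gives
$$0=\mathrm{ord}_{\tau^+}(\lambda f)=\mathrm{ord}_{\tau^+}(Uf)\ge n_\tau .$$
Hence $a_\tau\le2e_\tau+p-1$ for every $\tau$.

If some $a_\tau<2e_\tau$, multiply $f$ by $h_{\tau^+}$. This adds $p\chi_\tau-\chi_{\tau^+}$ to the weight. All the upper bounds are preserved, and $\sum a_\tau$ grows by $p-1$. The process therefore stops, and it stops at a weight in the box. ∎

This completes the proof of the Main Theorem.

**8.4 Remark.** The formulas for $U$ in [AnGo, §§17–18] follow. We have $\sum e_\tau\psi_\tau=(p-1)e$ and $2e_\tau+p-1\le(p+1)e_\tau$. So (5) implies
$$\Phi(Uf)^{(p)}\le\Phi(f)+(p^2-1)e .$$
The inequality is strict if $p$ ramifies or if some $\Phi(f)_\tau\not\equiv1\pmod p$.

For $\nu\in\mathfrak P^jM$, the product $\prod_{\ker\tau=\mathfrak P}\tau_j(\nu)^{p-1}$ is $0$ if $\nu\in\mathfrak P^{j+1}M$ and is $1$ otherwise. Hence, on expansions,
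$$VU=\prod_{\mathfrak P\mid p}\ \prod_{j=0}^{e_{\mathfrak P}-1}\Big(1-\prod_{\ker\tau=\mathfrak P}(\Theta_\tau^{[j]})^{p-1}\Big),$$
where the factors are applied in order of increasing $j$.

## 9 Numerical examples

This section is not used in the proof. It shows that the changes made for ramified $p$ are necessary.

Let $L=\mathbf Q(\sqrt p)$ with $p=17$ or $5$, and let $\mathfrak d=(\sqrt p)$. Here $e=2$, weights are integers, and parallel weight $m$ reduces to weight $2m$. There is one partial Hasse invariant $h$, of weight $p-1$.

Take the polarization module of $E\otimes O_L$, which corresponds to $\mathrm{SL}_2(O_L)$ and $M=\mathfrak d^{-1}$. Pull-back along $E\mapsto E\otimes O_L$ sends a form of weight $a$ to an elliptic form of weight $a$. It acts by $q^\nu\mapsto q^{\mathrm{Tr}\,\nu}$ and sends $h$ to the Hasse invariant. By Koecher's principle, the pull-back of a holomorphic form is holomorphic at the cusps. The totally positive $\nu\in M$ of trace $n$ are
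$$\nu=\frac{y+n\sqrt p}{2\sqrt p},\qquad y\equiv n \pmod 2,\quad |y|<n\sqrt p .$$

**9.1 Example: the box and the theta operator.** Let $p=17$, and consider the cusp form $\Delta E_6=\sum\gamma_nq^n$ of weight $18$. One has
$$\gamma_2\equiv\gamma_4\equiv-1,\qquad\gamma_{17}\equiv1\pmod{17}.$$
Its base change to $L$ [DoNa] is a normalized cuspidal eigenform of level one and parallel weight $18$, with expansion $\sum c(\nu\mathfrak d)q^\nu$. Here $c(\mathfrak d)=\gamma_{17}$, and $c(\mathfrak q^i)=\gamma_{2^i}$ for each prime $\mathfrak q$ above the split prime $2$.

Let $f\in\mathbf M_{36}$ be its reduction. The Hecke recursion at $\mathfrak d$ gives $c(17\mathfrak a)\equiv\gamma_{17}^2\,c(\mathfrak a)$. So $Uf=f$.

For $\mathrm{Tr}\,\nu=1$, the ideals $\nu\mathfrak d$ are the two primes above $2$ and their squares. The pull-back of $f$ therefore has first coefficient $2(\gamma_2+\gamma_4)\equiv-4$. It equals $\Delta R$, with $R$ a non-zero form of level one and weight $24$. The square of the Hasse invariant has weight $32$, so it cannot divide $R$. Hence $h^2$ does not divide $f$.

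Together with (6), this gives
$$\Phi(f)=20=2e+p-1>p+1 .$$
So the box $[2,p+1]$ fails, and the bound in (6) is attained.

Also, (4) gives $\Phi(\Theta^{[0]}f)\le\Phi(f)+2$, although $17\nmid\Phi(f)$. So the alternative $j<e_\tau-1$ cannot be omitted. This agrees with the weight shift found in [Di].

**9.2 Example: holomorphy of $U$.** Let $p=5$ and $N=4$. Let $\epsilon$ be the non-trivial character modulo $4$, and put $S(\mathfrak a)=\sum_{\mathfrak b\mid\mathfrak a}\epsilon(\mathrm{Nm}\,\mathfrak b)$. The Eisenstein series
$$f=1+4\sum_{\nu\gg0} S(\nu\mathfrak d)q^\nu$$
has parallel weight one, so it reduces to an element of $\mathbf M_2$.

Let $\mathfrak a'$ denote the part of $\mathfrak a$ prime to $5$. Since $S$ is multiplicative and $S(\mathfrak d^i)=i+1$,
$$(Uf-f)/8=\sum_{\nu\gg0} S\big((\nu\mathfrak d)'\big)q^\nu .$$
The pull-back of this series is $2q+5q^2+6q^3+\cdots$.

A holomorphic form of weight $2$ on $\Gamma_1(4)$ modulo $5$ with no constant term is a multiple of $q+4q^3+\cdots$. Since $6\not\equiv8\pmod5$, the form $Uf$ is not holomorphic. So the condition $a_\tau\ge2$ does not suffice in (5).
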